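\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[scale=0.76]{geometry}
\usepackage{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{rmk}{Remark}
\newtheorem{exam}{Example}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\KL}{\mathrm{KL}}

\begin{document}

\title{How large must a large game be?\\
Optimal population sizes for approximate equilibria}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A random matching game with $n$ characteristics and $m$ actions is played by finite populations, with $k$ players of each characteristic. We determine, up to universal constants, the least $k$ that guarantees a pure strategy approximate equilibrium, whenever $n$ exceeds a fixed power of $1/\eps$. (i) If the average regret of every population must be at most $\eps$, the answer is
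\[
\min\Bigl\{\frac{\log (nm)}{\eps^2},\ \frac{\sqrt{m\log (nm)}}{\eps^{3/2}}\Bigr\}.
\]
(ii) If every individual regret must be at most $\eps$, the answer is $\log(nm)/\eps^2$, even with two actions. In this case the direct strategy profile is optimal among all methods of implementation. Equivalently, we find the coarsest uniform grid that contains an approximate Nash equilibrium of every $n$-player game. No grid independent of $n$ has this property, which answers a question of Babichenko, Barman and Peretz.
\end{abstract}

\tableofcontents
\setlength{\parskip}{4pt}

\section{Introduction}\label{sec-intro}

A game with a continuum of players is useful to the extent that a finite population can carry out its equilibria. \citet{CWX2024} study the simplest way of doing so, the \emph{direct strategy profile}, in which every player independently uses the randomized strategy that a symmetric equilibrium of the continuum game assigns to her characteristic. They show, under a continuity condition, that the realized actions form an approximate equilibrium with probability tending to one. In that result the continuum game is fixed while the population grows. An actual population has a given size, and it may be divided among very many characteristics. This leaves two questions. How many players of each characteristic are needed before approximate equilibrium can be attained ex post? And could a better method, perhaps a central planner, manage with fewer players than the direct strategy profile?

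Consider an example. At each of $n/2$ locations, a population of drivers and a population of traffic wardens choose between two roads. Each driver is matched with a random local warden; the driver wants to take a different road from the warden, and the warden wants to take the same road as the driver. Every population has $k$ members. In the unique continuum equilibrium, every population splits evenly, so the direct strategy profile tells each player to toss a coin. Unless $k$ is at least of order $\log n$, the tosses will be badly unbalanced somewhere, and the players at that location will regret their choices. A planner has no such difficulty: she sends half of each population to each road, and $k=2$ is enough.

The example suggests that the dependence on $n$ is an artifact of independent randomization. Whether this is so is a known open problem. In a random matching game, a pure strategy profile of the finite populations amounts to a mixed strategy profile of the underlying $n$-player game with all probabilities in multiples of $1/k$. Such a profile is called \emph{$k$-uniform}. \citet{BBP2014} proved that every game with $n$ players and $m$ actions has a $k$-uniform $\eps$-Nash equilibrium with $k=O(\log(nm/\eps)/\eps^2)$, and asked whether $k$ can be chosen independently of $n$ when $m=2$. \citet{AB2017} showed that it can if a small fraction of the $n$ players is exempted from the incentive constraints, and left the original question open.

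We answer this question in the negative and find the right order of $k$ jointly in $n$, $m$ and $\eps$. With two actions, it is
\[
\frac{\sqrt{\log n}}{\eps^{3/2}}.
\]
There are two parts to the argument. Theorem~\ref{thm:main1} improves the upper bound by means of a \emph{stratified strategy profile}, in which fewer than $m$ members of each population randomize. Theorem~\ref{thm:main2}, the main result, gives the matching lower bound. It applies to all pure strategy profiles, however they are chosen and whichever equilibrium they are meant to approximate.

The lower bound comes from a rigidity property. An approximate equilibrium tolerates errors of size $\eps$ in payoffs, so one might expect it to tolerate errors of a similar size in probabilities. We construct games in which a large number of ``inspectors'' detect, and profit from, much smaller errors made by a group of ``leaders.'' In every $\eps$-Nash equilibrium of such a game, some leader must match a prescribed probability to within $O(\eps/\sqrt{\log n})$. A small population cannot do this.

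The two theorems also settle how good the direct strategy profile is. If every individual must be approximately satisfied ex post, then no method improves on its worst-case population requirement by more than a constant factor. If each population need only be satisfied on average, the same is true exactly when $m$ is at least of order $(\log n)/\eps$. With fewer actions, stratification does better and is optimal.

Section~\ref{sec-model} sets out the model, and Section~\ref{sec-main} states the results. Section~\ref{sec-discussion} returns to the example, gives two extensions, and discusses earlier work. Section~\ref{sec-appendix} contains the proofs.

\section{The basic model}\label{sec-model}

For $n,m\ge2$, let $\cG(n,m)$ be the class of normal form games $G$ with $n$ roles, action sets $A_1,\dots,A_n$ of size at most $m$, and payoff functions $u_i\colon A_1\times\dots\times A_n\to[0,1]$. We call the roles \emph{characteristics}. The set of probability measures on $A_i$ is $\cM(A_i)$, and functions on $\prod_j A_j$ are extended multilinearly to $\prod_j\cM(A_j)$. We write $x_+=\max\{x,0\}$. Logarithms are natural unless a base is shown.

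\subsection{Large games}

In the large game based on $G$, each characteristic is held by an atomless population of mass one. The \emph{societal summary} of a strategy profile is $p=(p_1,\dots,p_n)$, where $p_i\in\cM(A_i)$ is the action distribution of population $i$. A player meets one random member of each other population. Thus a player of characteristic $i$ who chooses $a$ receives $u_i(a,p_{-i})$, and her \emph{regret} is
\[
r_i(a,p)=\max_{a'\in A_i}u_i(a',p_{-i})-u_i(a,p_{-i}).
\]
This is the mass-action model of \citet{Nash1950}. In the terminology of \citet{CWX2024}, it is a large game with finitely many characteristics, each having its own feasible action set.

\begin{defn}[Equilibrium summary]
A societal summary $p$ is an \emph{equilibrium summary} if $r_i(a,p)=0$ whenever $p_i(a)>0$.
\end{defn}

Equilibrium summaries are the mixed Nash equilibria of $G$, so they always exist.

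\subsection{Large finite-player games}

In the finite-player game $G_k$, each population has $k$ members, and matching and payoffs are as above. The summaries of pure strategy profiles of $G_k$ are exactly the $k$-uniform ones, that is, those with $kp_i(a)\in\mathbb Z$ for all $i$ and $a$. A deviation by a member of population $i$ does not change $p_{-i}$. Hence $r_i(a,p)$ is also the regret in $G_k$.

\begin{defn}[Approximate equilibria]\label{defn:approx}
A summary $p$ is an \emph{$(\eps,\delta)$-equilibrium} if, for every $i$,
\begin{equation}\label{eq:ed}
p_i\bigl(\{a: r_i(a,p)>\eps\}\bigr)\le\delta .
\end{equation}
It is an \emph{$\eps$-Nash equilibrium} if $\sum_a p_i(a)r_i(a,p)\le\eps$ for every $i$.
\end{defn}

The second notion is the usual approximate equilibrium of $G$. An $(\eps,0)$-equilibrium is a well-supported approximate equilibrium of $G$: no individual can gain more than $\eps$. An $(\eps,\eps)$-equilibrium satisfies the requirement of \citet{CWX2024} within every population, and it is a $2\eps$-Nash equilibrium.

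\begin{defn}[Required population size]
$K(n,m,\eps,\delta)$ is the least $k\ge1$ such that every game in $\cG(n,m)$ has a $k$-uniform $(\eps,\delta)$-equilibrium. The number $K_{\mathrm{Nash}}(n,m,\eps)$ is defined in the same way for $\eps$-Nash equilibria.
\end{defn}

\section{Main results}\label{sec-main}

The required population size will be described by the quantity
\[
\kappa(n,m,\eps,\delta)=\min\Bigl\{\frac{\log(nm)}{\eps^2},\ \frac1\eps\sqrt{\frac{m\log(nm)}{\delta}}\Bigr\},
\]
where the second term is infinite if $\delta=0$. Each term corresponds to a randomized strategy profile of $G_k$. In both profiles, all players randomize independently.

\begin{defn}[Direct strategy profile]
Given an equilibrium summary $p$, the \emph{direct strategy profile} assigns the strategy $p_i$ to every member of population $i$.
\end{defn}

For the second profile, fix $\delta\in(0,1]$ and a default action $a_i^*\in A_i$ for each $i$. Let $\upsilon_i$ be the uniform distribution on $A_i$, and let $e_i$ be the point mass at $a_i^*$. Consider the perturbed game in which a choice of $\sigma_i\in\cM(A_i)$ is executed as
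\begin{equation}\label{eq:tremble}
p_i=\Bigl(1-\frac\delta2\Bigr)\sigma_i+\frac\delta4\,\upsilon_i+\frac\delta4\,e_i .
\end{equation}
This is a finite game, so it has a Nash equilibrium $\sigma$. Let $p$ be the corresponding summary \eqref{eq:tremble}. Every action in the support of $\sigma_i$ is then a best response to $p_{-i}$.

\begin{defn}[Stratified strategy profile]
Let $k\ge4m/\delta$, and let $p$ be as above. For each $i$ and each $a\ne a_i^*$, the \emph{stratified strategy profile} assigns action $a$ to $\lfloor kp_i(a)\rfloor$ members of population $i$. One further member plays $a$ with probability $kp_i(a)-\lfloor kp_i(a)\rfloor$ and plays $a_i^*$ otherwise. All remaining members play $a_i^*$.
\end{defn}

There are enough members for these assignments because $kp_i(a_i^*)\ge m$. To follow the profile, a player needs only her characteristic and a serial number within her population.

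\begin{thm}\label{thm:main1}
Let $G\in\cG(n,m)$, let $\eps,\alpha\in(0,1)$ and $\delta\in[0,1]$, and put $\Lambda=\log(2nm/\alpha)$.
\begin{itemize}
\item[(i)] If $k\ge2\Lambda/\eps^2$, then the realized summary of any direct strategy profile is an $(\eps,0)$-equilibrium with probability at least $1-\alpha$.
\item[(ii)] If $\delta>0$ and $k\ge\max\{4m/\delta,\ \eps^{-1}\sqrt{8m\Lambda/\delta}\}$, then the realized summary of any stratified strategy profile is an $(\eps,\delta)$-equilibrium with probability at least $1-\alpha$.
\end{itemize}
Consequently, $G$ has a $k$-uniform $(\eps,\delta)$-equilibrium for every $k\ge4\kappa(n,m,\eps,\delta)$.
\end{thm}

Part (i) is the theorem of \citet{BBP2014}, apart from constants and a term $\log(1/\eps)$; part (ii) is the new upper bound. Our second theorem shows that nothing improves on the better of these two profiles. From now on we put $c=10^{-10}$ and use the assumption
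\begin{equation}\label{eq:standing}
0<\eps\le\tfrac1{100},\qquad 0\le\delta\le\eps,\qquad n\ge\eps^{-140}.
\end{equation}
None of these numerical values has been optimized.

\begin{thm}\label{thm:main2}
Assume \eqref{eq:standing}, and let $m\ge2$. For every positive integer $k\le c\,\kappa(n,m,\eps,\delta)$, some game in $\cG(n,m)$ has no $k$-uniform $(\eps,\delta)$-equilibrium. If $\delta=\eps$, the same game has no $k$-uniform $\eps$-Nash equilibrium.
\end{thm}

We write $\asymp$ for equality up to universal constant factors. Since an $(\eps/2,\eps/2)$-equilibrium is an $\eps$-Nash equilibrium, the two theorems give the following.

\begin{cor}\label{cor:size}
Under \eqref{eq:standing}, $K(n,m,\eps,\delta)\asymp\kappa(n,m,\eps,\delta)$ for all $m\ge2$. Moreover,
\[
K(n,m,\eps,0)\asymp\frac{\log(nm)}{\eps^2},\qquad
K_{\mathrm{Nash}}(n,m,\eps)\asymp\min\Bigl\{\frac{\log(nm)}{\eps^2},\ \frac{\sqrt{m\log(nm)}}{\eps^{3/2}}\Bigr\}.
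\]
\end{cor}

Thus the two standard notions of approximate equilibrium behave differently. For fixed $m$ and $\eps$, one requires $k$ of order $\log n$, and the other requires $k$ of order $\sqrt{\log n}$.

We prove the lower bound for a weaker notion that covers both cases. Call $p$ \emph{admissible} if
\begin{equation}\label{eq:adm}
\sum_{a\in A_i}p_i(a)\bigl(r_i(a,p)-\eps\bigr)_+\le\delta\qquad\text{for every } i .
\end{equation}
Every $(\eps,\delta)$-equilibrium is admissible, because regrets are at most one. If $\delta=\eps$, so is every $\eps$-Nash equilibrium. The rigidity property mentioned in Section~\ref{sec-intro} is the following.

\begin{prop}[Rigidity]\label{prop:rigid}
Assume \eqref{eq:standing}. Let $q\in\{1,2,4,8,\dots\}$, and let $\theta,\omega>0$ satisfy
\[
16\delta\le q\theta\le\frac12,\qquad 5000\,\eps\sqrt{\frac{\theta}{\log n}}\le\omega\le\theta .
\]
There is a game in $\cG(n,q+1)$ with the following property. For every admissible $p$, some characteristic $j$ has more than $q/2$ actions $a$ with $|p_j(a)-\theta|<\omega$.
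\end{prop}

The proposition also determines how many actions an approximate equilibrium may have to use, when the probabilities are not restricted to a grid.

\begin{cor}\label{cor:support}
Let $0<\eps\le1/100$, $n\ge\eps^{-140}$ and $m\ge2$. There is a game in $\cG(n,m)$ in which every $\eps$-Nash equilibrium has a component whose support contains at least $c\min\{m,\log(nm)/\eps^2\}$ actions.
\end{cor}

By Theorem~\ref{thm:main1}, this support bound is optimal up to a constant factor.

\begin{rmk}
The negative answer to the question of \citet{BBP2014} does not depend on the grid being uniform. For large $n$, apply Proposition~\ref{prop:rigid} with $q=1$, $\delta=\eps$, $\omega=5000\eps/\sqrt{\log n}$ and any $\theta\in[1/4,1/2]$. If every game in $\cG(n,2)$ has an $\eps$-Nash equilibrium with probabilities in a given set, then that set comes within $\omega$ of every such $\theta$. Its size is therefore at least of order $\sqrt{\log n}/\eps$.
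\end{rmk}

\begin{rmk}
Some lower bound on $n$ is needed in Theorem~\ref{thm:main2}. Rounding an equilibrium within its support shows that $k\ge2nm/\eps$ always suffices, and this is smaller than $c\kappa$ if $n$ and $m$ are fixed and $\eps\to0$. We do not determine the order of $K$ throughout the range $n<\eps^{-140}$.
\end{rmk}

\section{Discussion}\label{sec-discussion}

Subsection~\ref{subsec-failure} shows that the direct strategy profile cannot replace the stratified one in Theorem~\ref{thm:main1}. Subsection~\ref{subsec-network} treats two settings in which the required size does not grow with $n$. Subsection~\ref{subsec-literature} compares the results with earlier work.

\subsection{Failure of the direct strategy profile in small populations}\label{subsec-failure}

\begin{exam}
Consider the drivers and wardens of Section~\ref{sec-intro}, with payoffs in $\{0,1\}$. At a given location, suppose that fractions $\frac12+x$ of the wardens and $\frac12+y$ of the drivers take the first road. The average regrets of the two populations are $|y|-2xy$ and $|x|+2xy$. Their sum is $|x|+|y|$, so an $\eps$-Nash equilibrium must have $|x|\le2\eps$ at every location.

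Let $\eps\le1/100$. Under the direct strategy profile, the standard lower bound for binomial tails gives $\bP(|x|>2\eps)\ge c_1\exp(-c_2\eps^2k)$, with universal constants $c_1,c_2>0$. The $n/2$ locations are independent. If $k\le(\log n)/(2c_2\eps^2)$, the realized summary is therefore an $\eps$-Nash equilibrium with probability at most $\exp(-c_1\sqrt n/2)$. By contrast, the stratified profile succeeds in every two-action game with $k$ of order $\eps^{-3/2}\sqrt{\log n}$.
\end{exam}

The gain has a price. A direct strategy profile can be built from any designated equilibrium summary, whereas a stratified profile is built from an equilibrium of the perturbed game.

\subsection{Networks and exempted characteristics}\label{subsec-network}

Say that a game has \emph{degree at most $d$} if each payoff function depends on the actions of at most $d$ other characteristics, and each characteristic affects at most $d$ other payoff functions.

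\begin{prop}\label{prop:network}
Let $G\in\cG(n,m)$, $\eps\in(0,1)$ and $\delta\in[0,1]$. Let $d\ge2$ be an integer, and let $k\ge8\kappa(d,m,\eps,\delta)$.
\begin{itemize}
\item[(i)] If $G$ has degree at most $d$, then it has a $k$-uniform $(\eps,\delta)$-equilibrium.
\item[(ii)] For any degree, some $k$-uniform summary violates \eqref{eq:ed} for fewer than $n/d$ characteristics.
\end{itemize}
Conversely, suppose that $d$ divides $n$ and that \eqref{eq:standing} holds with $d$ in place of $n$. Then for every positive integer $k\le c\,\kappa(d,m,\eps,\delta)$, both conclusions fail for some game in $\cG(n,m)$ of degree at most $d$.
\end{prop}

\subsection{Related literature}\label{subsec-literature}

The theory of large games goes back to \citet{S1973} and \citet{M1984}; see \citet{KS2002} for a survey, and \citet{KRSY2013} for games in which payoffs depend on the behavior of separate groups. \citet{Kalai2004} established the approximate ex post stability of equilibria in large finite games, and \citet{CWX2024} established it for direct strategy profiles. These papers allow more general dependence on the summary than random matching does. We restrict the payoffs in this way in order to obtain bounds that are uniform over games, together with matching impossibility results. \citet{AS2013} prove that games with a small Lipschitz constant have pure approximate equilibria, and apply this to the game $G_k$ in their appendix. Their condition requires $k$ to grow at least linearly in $n$.

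Sampling from an equilibrium was introduced for zero-sum games by \citet{A1994} and \citet{LY1994}, and for general games by \citet{LMM2003}. The logarithmic dependence on $n$ is due to \citet{BBP2014}. Lower bounds in terms of $m$ already hold with two players; see \citet{A1994} and, for the factor $\eps^{-2}$, \citet{KY2015}. Lemma~\ref{lem:two} below is a version of these known bounds. What is new in Theorem~\ref{thm:main2} and Corollary~\ref{cor:support} is the dependence on $n$, and its interaction with $m$ and $\eps$.

The closest work is \citet{AB2017}. They obtain a grid independent of $n$ for weak approximate equilibria, a result that Proposition~\ref{prop:network}(ii) sharpens, and a logarithmic lower bound for correlated equilibria. The latter concerns joint distributions with $k$ atoms and does not apply to products of $k$-uniform strategies. They also connect the rounding of equilibria to discrepancy theory, using games in which players respond to sums of other players' actions. Our inspectors are in the same spirit. To exclude \emph{all} grid profiles, and to obtain the right dependence on $m$ and $\eps$, we amplify the inspectors' response and make their tests disregard the actions that are currently being punished.

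Several of our tools are classical. Lemma~\ref{lem:conc} combines the tensorization of strong data processing inequalities \citep{AG1976} with the entropy approach to concentration of \citet{Marton1986}. The perturbed game is that of \citet{Selten1975}; trembles are used to simplify equilibria of anonymous games by \citet{CDS2017}. Lemma~\ref{lem:tests} uses the fourth moment method \citep{Berger1997}.

\section{Appendix}\label{sec-appendix}

\subsection{Technical preparations}

We write $\KL$ for relative entropy and $\Phi$ for the standard normal distribution function. We use the following standard facts.
\begin{itemize}
\item Relative entropy is convex and satisfies the chain rule. If $\nu$ is a product measure, then $\KL(Q\|\nu)$ is at least the sum of the relative entropies of the marginals. For distributions on a finite set, $2\|Q-\nu\|_{\mathrm{TV}}^2\le\KL(Q\|\nu)\le\sum_a(Q(a)-\nu(a))^2/\nu(a)$.
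\item (Berry--Esseen; see \citealp{vB1972}.) If $X_1,\dots,X_N$ are independent and centered, with total variance $s^2>0$, then $\sup_x|\bP(\sum_jX_j\le sx)-\Phi(x)|\le s^{-3}\sum_j\bE|X_j|^3$.
\end{itemize}

\begin{lem}\label{lem:conc}
Let $W_1,\dots,W_n$ be independent random variables with finite ranges and laws $\nu_1,\dots,\nu_n$. Let $P_j\in\cM(A_j)$ be a function of $W_j$, and put $p_j=\bE P_j$. Suppose that $\eta>0$ satisfies
\begin{equation}\label{eq:sdpi}
\KL(\bE_QP_j\,\|\,p_j)\le\eta\,\KL(Q\|\nu_j)
\end{equation}
for every $j$ and every alternative law $Q$ of $W_j$. Then, for every $f\colon\prod_jA_j\to[0,1]$ and $t>0$,
\[
\bP\bigl(|f(P)-f(p)|\ge t\bigr)\le2\exp(-2t^2/\eta).
\]
\end{lem}

\begin{proof}
Let $E=\{f(P)-f(p)\ge t\}$, and suppose that $\bP(E)>0$. Draw $W$ from its law conditional on $E$. Given $W$, draw $X_1,\dots,X_n$ independently, with $X_j$ distributed as $P_j$. Let $\mathcal L$ denote laws in this experiment. Then
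\begin{align*}
\KL\bigl(\mathcal L(X)\,\|\,\textstyle\bigotimes_j p_j\bigr)
&=\sum_j\bE\,\KL\bigl(\mathcal L(X_j\mid X_{<j})\,\|\,p_j\bigr)\\
&\le\eta\sum_j\bE\,\KL\bigl(\mathcal L(W_j\mid X_{<j})\,\|\,\nu_j\bigr)\\
&\le\eta\sum_j\bE\,\KL\bigl(\mathcal L(W_j\mid W_{<j})\,\|\,\nu_j\bigr)
=\eta\log\frac1{\bP(E)}.
\end{align*}
The two equalities are the chain rule. The first inequality is \eqref{eq:sdpi}, since $X_j$ has law $P_j$ given $(W_j,X_{<j})$. The second follows from convexity, since $X_{<j}$ and $W_j$ are conditionally independent given $W_{<j}$.

In this experiment $\bE f(X)\ge f(p)+t$, so the total variation distance between $\mathcal L(X)$ and $\bigotimes_jp_j$ is at least $t$. Hence $2t^2\le\eta\log(1/\bP(E))$. Applying the same argument to $1-f$ finishes the proof.
\end{proof}

\begin{lem}\label{lem:tests}
Let $b\ge2$ be a power of two, and let $B,R$ be positive integers with $R\le Bb$. There is a list of $T=2^Bb^4$ vectors $h_1,\dots,h_T\in\{-1,1\}^R$ such that
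\[
\max_t\ h_t\cdot z\ge\frac{\|z\|_1}{\sqrt{3b}}\qquad\text{for all }z\in\bR^R .
\]
\end{lem}

\begin{proof}
By padding with zeros, we may assume that $R=Bb$. Index the coordinates by pairs $(l,x)$, where $1\le l\le B$ and $x$ lies in the field $\mathbb F_b$. Let $\psi\colon\mathbb F_b\to\{-1,1\}$ be a nontrivial additive character. For each polynomial $g$ of degree at most three over $\mathbb F_b$ and each $\zeta\in\{-1,1\}^B$, include the vector $h(l,x)=\zeta_l\psi(g(x))$.

If $g$ is uniformly random, the signs $\psi(g(x))$ are unbiased and four-wise independent. Let $z_l$ be the $l$th block of $z$. The sum $Z_l=\sum_x\psi(g(x))z(l,x)$ then satisfies $\bE Z_l^2=\|z_l\|_2^2$ and $\bE Z_l^4\le3\|z_l\|_2^4$. H\"older's inequality gives $\bE|Z_l|\ge\|z_l\|_2/\sqrt3\ge\|z_l\|_1/\sqrt{3b}$. Choose $g$ for which $\sum_l|Z_l|$ is at least its mean, and choose $\zeta$ so that $\zeta_lZ_l=|Z_l|$.
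\end{proof}

\begin{lem}\label{lem:two}
Let $0<\eps\le1/100$ and $m\ge\eps^{-140}$. There is a game in $\cG(2,m)$ such that, in every $2\eps$-Nash equilibrium $p$, the support of $p_1$ has more than $2c(\log m)/\eps^2$ elements.
\end{lem}

\begin{proof}
Let $s=\lfloor2c(\log m)/\eps^2\rfloor$; we may assume that $s\ge1$. Put $R=2s\le m$ and $B=\lfloor\frac12\log_2m\rfloor\ge\frac12\log m$. Let $b$ be the least power of two that is at least $\max\{2,R/B\}$. Then $b\le\max\{2,16c/\eps^2\}$, so $b\eps^2\le2\cdot10^{-4}$ and $2^Bb^4\le\sqrt m\,\eps^{-8}\le m$.

The first player chooses $a\in\{1,\dots,R\}$, and the second chooses a vector $h_t$ from Lemma~\ref{lem:tests}. Let $\upsilon$ be the uniform distribution on $\{1,\dots,R\}$. The second player receives $\frac12+\frac14(h_t(a)-h_t\cdot\upsilon)$, and the two payoffs sum to one. The first player can guarantee $\frac12$ by playing $\upsilon$. The sum of the two average regrets at $p$ is therefore at least $\frac14\max_th_t\cdot(p_1-\upsilon)$. If $p_1$ is supported on at most $R/2$ actions, then $\|p_1-\upsilon\|_1\ge1$, and this sum is at least $1/(4\sqrt{3b})>4\eps$.
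\end{proof}

\subsection{Proof of Theorem~\ref{thm:main1}}

Let $P$ be the realized summary. For both profiles, $P_1,\dots,P_n$ are independent and $\bE P_j=p_j$. We verify \eqref{eq:sdpi} for each profile and then take a union bound.

\noindent\textbf{Step 1.} For the direct strategy profile, let $W_j$ be the list of the $k$ actions taken in population $j$, so that $\nu_j=p_j^{\otimes k}$. If $Q$ has marginals $Q_1,\dots,Q_k$, then
\[
\KL(\bE_QP_j\|p_j)\le\frac1k\sum_{l=1}^k\KL(Q_l\|p_j)\le\frac1k\KL(Q\|\nu_j).
\]
Thus \eqref{eq:sdpi} holds with $\eta=1/k$.

\noindent\textbf{Step 2.} For the stratified profile, let $W_j=(W_{j,a})_{a\ne a_j^*}$, where $W_{j,a}$ indicates whether the randomizing member assigned to $a$ plays $a$. These indicators are independent. Put $w_a=\bE_QW_{j,a}-\bE W_{j,a}$. Bounding each marginal relative entropy from below gives $2\sum_aw_a^2\le\KL(Q\|\nu_j)$.

The vector $\bE_QP_j-p_j$ has coordinate $w_a/k$ at $a\ne a_j^*$ and coordinate $-\sum_aw_a/k$ at $a_j^*$. By \eqref{eq:tremble}, $p_j(a)\ge\delta/(4m)$ for all $a$, and $p_j(a_j^*)\ge\delta/4$. Hence
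\[
\KL(\bE_QP_j\|p_j)\le\frac{4m}{\delta k^2}\sum_aw_a^2+\frac4{\delta k^2}\Bigl(\sum_aw_a\Bigr)^2
\le\frac{8m}{\delta k^2}\sum_aw_a^2\le\frac{4m}{\delta k^2}\KL(Q\|\nu_j).
\]
Thus \eqref{eq:sdpi} holds with $\eta=4m/(\delta k^2)$.

\noindent\textbf{Step 3.} Let $F_i$ be the event that $|u_i(a,P_{-i})-u_i(a,p_{-i})|\ge\eps/2$ for some $a\in A_i$. In both parts of the theorem, the assumption on $k$ gives $\eps^2/(2\eta)\ge\Lambda$. By Lemma~\ref{lem:conc},
\begin{equation}\label{eq:Fi}
\bP(F_i)\le2me^{-\Lambda}.
\end{equation}
Outside $F_i$, every best response to $p_{-i}$ has regret at most $\eps$ at $P$. Under the direct profile, $P_i$ is supported on such actions. Under the stratified profile, $\|P_i-p_i\|_{\mathrm{TV}}\le m/k\le\delta/4$, so $P_i$ gives mass at most $3\delta/4$ to the complement of the support of $\sigma_i$. A union bound over $i$ proves (i) and (ii).

Finally, suppose that
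\begin{equation}\label{eq:either}
k\ge\min\bigl\{2\Lambda/\eps^2,\ \eps^{-1}\sqrt{8m\Lambda/\delta}\bigr\}.
\end{equation}
Then one of (i) and (ii) applies. Indeed, if $k<2\Lambda/\eps^2$, then $k^2\ge8m\Lambda/(\delta\eps^2)>4mk/\delta$, so that $k>4m/\delta$. For $\alpha=1/2$ we have $\Lambda\le2\log(nm)$, and \eqref{eq:either} follows from $k\ge4\kappa(n,m,\eps,\delta)$. \qed

\subsection{Proof of Proposition~\ref{prop:rigid}}

In this proof we regard the characteristics as the players of $G$, and $p$ as a mixed strategy profile. Step~1 constructs the game. Step~2 replaces the inspectors' random report by a deterministic vector $v$, and introduces a vector $z$ that measures the leaders' distance from the target. Step~3 shows that the leaders' incentives force $v\cdot z\le3$. Steps~4 and~5 show that, if the conclusion fails, the inspectors' incentives force $v\cdot z\ge42$.

\noindent\textbf{Step 1.} Let $B$ be the largest power of two not exceeding $\frac1{14}\log_2n$, so that $B\ge\frac1{20}\log n$. Let $b$ be the power of two in $[\eps^{-4},2\eps^{-4})$. Put $R=Bb$ and $\mu=R\theta$. The hypotheses give
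\begin{equation}\label{eq:omega}
\theta\ge\omega\ge1024\,\eps\sqrt{\theta/B}.
\end{equation}
In particular $\theta\ge4\eps^2/B$. It follows that
\begin{equation}\label{eq:mu}
\mu\ge4/\eps^2
\end{equation}
and that $q\le1/(2\theta)\le R$. Since $q$ and $R$ are powers of two, $L=R/q$ is a positive integer.

There are $L$ \emph{leaders}, each with action set $\{0,1,\dots,q\}$. A \emph{cell} is a pair $(j,a)$, where $j$ is a leader and $1\le a\le q$. There are $R$ cells. Let $h_1,\dots,h_T$ be the vectors of Lemma~\ref{lem:tests}, with coordinates indexed by cells. For each $t$ there is a group of $M=\lceil16L^4T^2/\eps^2\rceil$ \emph{inspectors}, each with action set $\{0,1\}$. The number of players so far is
\[
L+TM\le\frac{18L^4T^3}{\eps^2}\le\frac{18B^4\,8^B\,b^{16}}{\eps^2}\le2^{7B}\eps^{-70}\le\sqrt n\cdot\sqrt n=n .
\]
We add players with a single action to bring the total to $n$.

For $v\in\bR^R$, set $v_{j,0}=0$. Define the \emph{gap} and the \emph{weight} of action $a\in\{0,\dots,q\}$ of leader $j$ by
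\[
\gamma_{j,a}(v)=v_{j,a}-\min_{0\le a'\le q}v_{j,a'},\qquad
\chi_{j,a}(v)=\min\bigl\{1,(2-L\gamma_{j,a}(v))_+\bigr\}.
\]
The weight is one if the gap is at most $1/L$, and zero if the gap is at least $2/L$. For an action profile $x$ of the leaders, define
\[
S_t(x,v)=\sum_{\text{cells }(j,a)}h_t(j,a)\bigl(\chi_{j,a}(v)\mathbf 1\{x_j=a\}-\theta\bigr).
\]

Given a pure action profile, let $Y_t$ be the fraction of group $t$ that chooses action $1$. The inspectors' \emph{report} is the vector
\[
V=\sum_{t=1}^T\bigl(Y_t-\tfrac14\bigr)_+h_t .
\]
The payoffs, all of which lie in $[0,1]$, are as follows.
\begin{itemize}
\item Leader $j$ receives $(1-L\gamma_{j,a}(V))_+$ from action $a$.
\item An inspector in group $t$ receives $\Phi\bigl(S_t(x,V)/\sqrt\mu\bigr)$ from action $1$, and $\frac12+7\eps$ from action $0$.
\item The added players receive zero.
\end{itemize}

\noindent\textbf{Step 2.} Fix an admissible $p$. By \eqref{eq:adm} and $\delta\le\eps$, every player $i$ satisfies
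\begin{equation}\label{eq:markov}
p_i\bigl(\{a:r_i(a,p)\ge5\eps\}\bigr)\le\tfrac14,\qquad
p_i\bigl(\{a:r_i(a,p)\ge\tfrac12+\eps\}\bigr)\le2\delta .
\end{equation}
Let $y_t$ be the mean of $Y_t$ under $p$, and put $v=\sum_t(y_t-\frac14)_+h_t$.

Suppose that one player takes a fixed action and the others follow $p$. By independence, $\bE|Y_t-y_t|\le1/(2\sqrt M)+1/M\le2/\sqrt M$, and so $\bE\|V-v\|_\infty\le2T/\sqrt M$. Each gap is $2$-Lipschitz in the supremum norm. Thus each weight and each leader's payoff is $2L$-Lipschitz in the report. At most $L$ of the indicators in $S_t$ are nonzero, and $\mu\ge1$, so each inspector's payoff is $2L^2$-Lipschitz in the report. Consequently:
\begin{equation}\label{eq:freeze}
\text{replacing $V$ by $v$ changes each $u_i(a,p_{-i})$ by at most }\frac{4L^2T}{\sqrt M}\le\eps .
\end{equation}
From now on, gaps and weights are evaluated at $v$. Define $z\in\bR^R$ and $\Delta$ by
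\[
z_{j,a}=\chi_{j,a}\,p_j(a)-\theta,\qquad\Delta=\|z\|_1 .
\]

\noindent\textbf{Step 3.} We show that $v\cdot z\le3$. Fix a leader $j$. Some action has gap zero, and by \eqref{eq:freeze} it yields at least $1-\eps$. An action with gap at least $1/L$ yields at most $\eps$, so its regret is at least $1-2\eps\ge\frac12+\eps$. By \eqref{eq:markov},
\begin{equation}\label{eq:bad}
p_j\bigl(\{a:\gamma_{j,a}\ge1/L\}\bigr)\le2\delta .
\end{equation}
Since $v_{j,0}=0$, we have $v_{j,a}=\gamma_{j,a}-\gamma_{j,0}$. Gaps are nonnegative, $\gamma_{j,a}\chi_{j,a}\le2/L$, and $q\theta\le\frac12$. Therefore
\[
\sum_{a=1}^qv_{j,a}z_{j,a}
=\sum_{a=1}^q\gamma_{j,a}z_{j,a}-\gamma_{j,0}\sum_{a=1}^qz_{j,a}
\le\frac2L+\gamma_{j,0}\Bigl(\frac12-\sum_{a=1}^q\chi_{j,a}p_j(a)\Bigr).
\]
If $\gamma_{j,0}<1/L$, the right side is at most $3/L$. If $\gamma_{j,0}\ge1/L$, then every action with gap below $1/L$ is nonzero and has weight one. By \eqref{eq:bad}, these actions have total probability at least $1-2\delta\ge\frac12$, so the right side is at most $2/L$. Summing over the $L$ leaders gives $v\cdot z\le3$.

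\noindent\textbf{Step 4.} Suppose that the conclusion of the proposition fails for $p$. Then every leader $j$ has at least $q/2$ cells with $|p_j(a)-\theta|\ge\omega$. Among these, discard the cells that have both $\chi_{j,a}<1$ and $p_j(a)>\theta/2$. By \eqref{eq:bad}, at most $4\delta/\theta\le q/4$ cells are discarded.

A remaining cell has either $\chi_{j,a}=1$, in which case $|z_{j,a}|\ge\omega$, or $p_j(a)\le\theta/2$, in which case $|z_{j,a}|\ge\theta/2\ge\omega/2$. Hence
\begin{equation}\label{eq:Delta}
\Delta\ge L\cdot\frac q4\cdot\frac\omega2=\frac{R\omega}8 .
\end{equation}

\noindent\textbf{Step 5.} Let the leaders' actions $x$ be drawn from $p$. Then $S_t=S_t(x,v)$ has mean $h_t\cdot z$. Up to an additive constant, it is a sum of $L$ independent variables with values in $[-1,1]$, and
\[
\operatorname{Var}S_t\le\sum_{\text{cells }(j,a)}\chi_{j,a}p_j(a)\le\mu+\Delta .
\]
Put $s_t^2=\mu+\operatorname{Var}S_t$, so that $\mu\le s_t^2\le2\mu+\Delta$. If $Z$ is an independent standard normal variable, then $\bE\Phi(S_t/\sqrt\mu)=\bP(S_t+\sqrt\mu Z>0)$. We apply the Berry--Esseen inequality to this sum. The leaders' centered third absolute moments total at most $2s_t^2$. Writing $\sqrt\mu Z$ as a sum of many independent identically distributed normal variables makes its contribution to the third moments arbitrarily small. By \eqref{eq:mu},
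\[
\bigl|\bE\Phi(S_t/\sqrt\mu)-\Phi(h_t\cdot z/s_t)\bigr|\le2/s_t\le\eps .
\]
Together with \eqref{eq:freeze}, this shows that every inspector $i$ in group $t$ satisfies
\begin{equation}\label{eq:insp}
\bigl|u_i(1,p_{-i})-\Phi(h_t\cdot z/s_t)\bigr|\le2\eps .
\end{equation}

If $h_t\cdot z\le0$, then action $1$ has regret at least $5\eps$ for every inspector in group $t$. In that case \eqref{eq:markov} gives $y_t\le\frac14$. It follows that every term of the sum
\[
v\cdot z=\sum_t\bigl(y_t-\tfrac14\bigr)_+\,h_t\cdot z
\]
is nonnegative.

Now let $t$ maximize $h_t\cdot z$. The function $\Delta\mapsto\Delta/\sqrt{2\mu+\Delta}$ is increasing, and $R\omega/8\le\mu$. Lemma~\ref{lem:tests}, \eqref{eq:Delta} and \eqref{eq:omega} therefore give
\[
\frac{h_t\cdot z}{s_t}\ge\frac{\Delta}{\sqrt{3b}\sqrt{2\mu+\Delta}}
\ge\frac{R\omega/8}{\sqrt{3b}\sqrt{3\mu}}
=\frac{\omega}{24}\sqrt{\frac B\theta}\ge42\eps .
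\]
Since $\Phi(\xi)\ge\frac12+\frac\xi3$ for $0\le\xi\le1$, inequality \eqref{eq:insp} shows that action $1$ yields at least $\frac12+12\eps$ in this group. Action $0$ thus has regret at least $5\eps$, and \eqref{eq:markov} gives $y_t\ge\frac34$. Using \eqref{eq:mu} once more, we obtain
\[
v\cdot z\ge\tfrac12\,h_t\cdot z\ge21\eps\sqrt\mu\ge42 .
\]
This contradicts Step~3. \qed

\subsection{Proofs of Theorem~\ref{thm:main2} and Corollary~\ref{cor:support}}

Suppose first that $m>n$. Add $n-2$ characteristics with a single action to the game of Lemma~\ref{lem:two}. An admissible summary is a $2\eps$-Nash equilibrium, so its first component uses more than $2c(\log m)/\eps^2\ge c\log(nm)/\eps^2$ actions. A $k$-uniform distribution uses at most $k$ actions. This proves both statements when $m>n$. Assume from now on that $m\le n$, so that $\log(nm)\le2\log n$.

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
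Let $q$ be the largest power of two not exceeding $\min\{m-1,k\}$. Then $q\ge\frac12\min\{m,k\}$. Put $\omega=1/(8k)$, and let $\theta$ be the least positive odd multiple of $\omega$ that is at least $16\delta/q$. Every multiple of $1/k$ is at distance at least $\omega$ from $\theta$. Moreover,
\[
16\delta\le q\theta\le16\delta+\frac14\le\frac12,\qquad
\omega\le\theta\le\frac{16\delta}q+\frac1{4k}\le\frac{32\delta}m+\frac1k .
\]
The assumption $k\le c\kappa$ gives $\eps^2k\le2c\log n$ and $\eps^2\delta k^2/m\le2c^2\log n$. Hence
\[
\frac{\eps^2\theta}{\omega^2}\le64\eps^2\Bigl(\frac{32\delta k^2}m+k\Bigr)
\le64(64c^2+2c)\log n\le\frac{\log n}{5000^2}.
\]
Proposition~\ref{prop:rigid} now provides a game in $\cG(n,q+1)\subseteq\cG(n,m)$ in which every admissible summary has a coordinate at distance less than $\omega$ from $\theta$. No such summary is $k$-uniform.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:support}]
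Put $\beta=2\cdot10^{-8}(\log n)/\eps^2$. If $\beta<1$, the asserted bound is less than one and there is nothing to prove. Otherwise, let $q$ be the largest power of two not exceeding $\min\{m-1,\beta\}$. Proposition~\ref{prop:rigid} applies with $\delta=\eps$ and $\theta=\omega=1/(2q)$. Since $|p_j(a)-\theta|<\theta$ implies $p_j(a)>0$, every $\eps$-Nash equilibrium of the resulting game has a component that uses more than
\[
q/2\ge\tfrac14\min\{m,\beta\}\ge c\min\{m,\log(nm)/\eps^2\}
\]
actions.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:network}}

The proof of Theorem~\ref{thm:main1} shows that, for any $\Lambda>0$, condition \eqref{eq:either} implies \eqref{eq:Fi} for one of the two profiles. Take $\Lambda=4\log(dm)$. Then \eqref{eq:either} follows from $k\ge8\kappa(d,m,\eps,\delta)$, and we obtain $\bP(F_i)\le1/(4d^4)$. Outside $F_i$, the realized summary satisfies \eqref{eq:ed} for characteristic $i$. The expected number of violations is less than $n/d$, which proves (ii).

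If $G$ has degree at most $d$, then $F_i$ is determined by the randomization of at most $d$ populations. It is therefore independent of the joint outcome of all but at most $d^2$ of the other events. The Lov\'asz local lemma \citep[Chapter~5]{AlonSpencer} states that all the events can then be avoided, provided that $e(d^2+1)\max_i\bP(F_i)\le1$. This inequality holds, which proves (i).

For the converse, take $n/d$ disjoint copies of the game in $\cG(d,m)$ given by Theorem~\ref{thm:main2}. The resulting game has degree at most $d$, and every $k$-uniform summary violates \eqref{eq:ed} at least once in each copy. \qed

{\small
\begin{thebibliography}{99}

\bibitem[Ahlswede and G\'acs(1976)]{AG1976}
R.~Ahlswede and P.~G\'acs, Spreading of sets in product spaces and hypercontraction of the Markov operator, \emph{Annals of Probability} 4 (1976), 925--939.

\bibitem[Alon and Spencer(2008)]{AlonSpencer}
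N.~Alon and J.~H.~Spencer, \emph{The Probabilistic Method}, third edition, Wiley, 2008.

\bibitem[Alth\"ofer(1994)]{A1994}
I.~Alth\"ofer, On sparse approximations to randomized strategies and convex combinations, \emph{Linear Algebra and its Applications} 199 (1994), 339--355.

\bibitem[Arieli and Babichenko(2017)]{AB2017}
I.~Arieli and Y.~Babichenko, Simple approximate equilibria in games with many players, \emph{Proceedings of the ACM Conference on Economics and Computation}, 2017.

\bibitem[Azrieli and Shmaya(2013)]{AS2013}
Y.~Azrieli and E.~Shmaya, Lipschitz games, \emph{Mathematics of Operations Research} 38 (2013), 350--357.

\bibitem[Babichenko, Barman and Peretz(2014)]{BBP2014}
Y.~Babichenko, S.~Barman and R.~Peretz, Simple approximate equilibria in large games, \emph{Proceedings of the ACM Conference on Economics and Computation}, 2014.

\bibitem[Berger(1997)]{Berger1997}
B.~Berger, The fourth moment method, \emph{SIAM Journal on Computing} 26 (1997), 1188--1207.

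\bibitem[Chen, Wu and Xu(2024)]{CWX2024}
E.~Chen, B.~Wu and H.~Xu, The equilibrium properties of direct strategy profiles in games with many players, arXiv preprint, first version 2024.

\bibitem[Cheng, Diakonikolas and Stewart(2017)]{CDS2017}
Y.~Cheng, I.~Diakonikolas and A.~Stewart, Playing anonymous games using simple strategies, \emph{Proceedings of the ACM--SIAM Symposium on Discrete Algorithms}, 2017.

\bibitem[Kalai(2004)]{Kalai2004}
E.~Kalai, Large robust games, \emph{Econometrica} 72 (2004), 1631--1665.

\bibitem[Khan et~al.(2013)]{KRSY2013}
M.~A.~Khan, K.~P.~Rath, Y.~Sun and H.~Yu, Large games with a bio-social typology, \emph{Journal of Economic Theory} 148 (2013), 1122--1149.

\bibitem[Khan and Sun(2002)]{KS2002}
M.~A.~Khan and Y.~Sun, Non-cooperative games with many players, in \emph{Handbook of Game Theory}, volume~3, Elsevier, 2002.

\bibitem[Klein and Young(2015)]{KY2015}
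P.~Klein and N.~E.~Young, On the number of iterations for Dantzig--Wolfe optimization and packing-covering approximation algorithms, \emph{SIAM Journal on Computing} 44 (2015), 1154--1172.

\bibitem[Lipton, Markakis and Mehta(2003)]{LMM2003}
R.~J.~Lipton, E.~Markakis and A.~Mehta, Playing large games using simple strategies, \emph{Proceedings of the ACM Conference on Electronic Commerce}, 2003, 36--41.

\bibitem[Lipton and Young(1994)]{LY1994}
R.~J.~Lipton and N.~E.~Young, Simple strategies for large zero-sum games with applications to complexity theory, \emph{Proceedings of the ACM Symposium on Theory of Computing}, 1994.

\bibitem[Marton(1986)]{Marton1986}
K.~Marton, A simple proof of the blowing-up lemma, \emph{IEEE Transactions on Information Theory} 32 (1986), 445--446.

\bibitem[Mas-Colell(1984)]{M1984}
A.~Mas-Colell, On a theorem of Schmeidler, \emph{Journal of Mathematical Economics} 13 (1984), 201--206.

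\bibitem[Nash(1950)]{Nash1950}
J.~F.~Nash, \emph{Non-Cooperative Games}, Ph.D. thesis, Princeton University, 1950.

\bibitem[Schmeidler(1973)]{S1973}
D.~Schmeidler, Equilibrium points of nonatomic games, \emph{Journal of Statistical Physics} 7 (1973), 295--300.

\bibitem[Selten(1975)]{Selten1975}
R.~Selten, Reexamination of the perfectness concept for equilibrium points in extensive games, \emph{International Journal of Game Theory} 4 (1975), 25--55.

\bibitem[van Beek(1972)]{vB1972}
P.~van Beek, An application of Fourier methods to the problem of sharpening the Berry--Esseen inequality, \emph{Zeitschrift f\"ur Wahrscheinlichkeitstheorie und verwandte Gebiete} 23 (1972), 187--196.

\end{thebibliography}
}

\end{document}
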